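\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Proposition}{Proposition}
\newtheorem{Problem}{Problem}
\newtheorem{Conjecture}{Conjecture}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathsf T}}

\title{Balancing spanning trees independently of their number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"orsch proved that a graph $G$ which is the union of $k$ edge-disjoint spanning trees can be partitioned into spanning trees $T_1,\ldots,T_k$ whose degrees at every vertex differ by $O(\log k)$, and he conjectured that an absolute constant is possible. We show that the difference can be bounded by $8\log(\Delta/k)+390$, where $\Delta$ is the maximum degree of $G$. This proves the conjecture for graphs with $\Delta=O(k)$. Without any assumption on the degrees, we show that $d_{T_i}(v)=(1\pm\varepsilon)d_G(v)/k\pm O(\log(2/\varepsilon))$ can be achieved for every $0<\varepsilon\le1$, and that another partition satisfies the conjectured bound on average at every vertex. The full conjecture remains open.
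\end{abstract}

\section{Introduction}

The subject of this article is how evenly the edges at each vertex of a graph can be shared among edge-disjoint spanning trees. Notation that is not explained here is fixed in Section \ref{prel}.

The graphs containing $k$ edge-disjoint spanning trees were characterized by Nash-Williams \cite{nw} and Tutte \cite{t}. A more recent line of work asks for packings in which the trees resemble each other. Fekete and Szab\'o \cite{fs} showed that a single prescribed edge set can be divided evenly between two spanning trees, and extensions to matroids and to weights are known, see B\'erczi, Liu, Reis and Tarnawski \cite{blrt}. In the problem studied here, which goes back to Kriesell \cite{k}, the stars of all vertices have to be divided evenly at the same time.

We use the terminology of \cite{h}. A {\it spanning tree factorization} of a graph $G$ is a tuple $(T_1,\ldots,T_k)$ of spanning trees whose edge sets partition $E(G)$. A graph that has one is a {\it $k$-multiple tree}, or a {\it double tree} if $k=2$. Our results apply to any graph with $k$ edge-disjoint spanning trees after the unused edges have been deleted.

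Kriesell \cite{k} proved that every double tree has a spanning tree factorization in which the leaves of both trees have degree at most $8$ in the whole graph. He conjectured that for every $k$, the degree differences in a suitable factorization are bounded by a function of $k$. This was confirmed by H\"orsch.

\begin{Theorem}[{\cite[Theorems 3 and 4]{h}}]\label{hoersch}
Every $k$-multiple tree $G$ has a spanning tree factorization $(T_1,\ldots,T_k)$ with $|d_{T_i}(v)-\frac{d_G(v)}{k}|\le 11\log k$ for all $v\in V(G)$ and $i\in\{1,\ldots,k\}$. In particular, $|d_{T_i}(v)-d_{T_j}(v)|\le 22\log k$ for all $v,i,j$.
\end{Theorem}

For double trees, H\"orsch obtained the bound $5$. Illingworth, Powierski, Scott and Tamitegama lowered it by one.

\begin{Theorem}[\cite{ipst}]\label{four}
Every double tree $G$ has a spanning tree factorization $(T_1,T_2)$ with $|d_{T_1}(v)-d_{T_2}(v)|\le 4$ for all $v\in V(G)$.
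\end{Theorem}

Theorem \ref{four} leads to a better constant factor in Theorem \ref{hoersch}, but not to a better order of growth. H\"orsch proposed that there should be no growth at all.

\begin{Conjecture}[\cite{h}]\label{conj}
For some absolute constant $c$, every $k$-multiple tree $G$ has a spanning tree factorization $(T_1,\ldots,T_k)$ with $|d_{T_i}(v)-d_{T_j}(v)|\le c$ for all $v\in V(G)$ and $i,j\in\{1,\ldots,k\}$.
\end{Conjecture}

To our knowledge, no bound of order $o(\log k)$ was known, even for graphs of maximum degree $2k$. Our main result holds for all $k$-multiple trees, and its additive error does not depend on $k$.

\begin{Theorem}\label{main}
Let $G$ be a $k$-multiple tree and let $t$ be a positive integer. Then $G$ has a spanning tree factorization $(T_1,\ldots,T_k)$ such that
\[
\Big|d_{T_i}(v)-\frac{d_G(v)}{k}\Big|\le \frac1t\cdot\frac{d_G(v)}{k}+4\log t+190
\]
for all $v\in V(G)$ and $i\in\{1,\ldots,k\}$.
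\end{Theorem}

Choosing $t$ according to the degrees that we wish to balance gives the following.

\begin{Corollary}\label{degree}
Let $G$ be a $k$-multiple tree and let $D\ge1$. Then $G$ has a spanning tree factorization $(T_1,\ldots,T_k)$ such that $|d_{T_i}(v)-d_{T_j}(v)|\le 8\log D+390$ for all $i,j\in\{1,\ldots,k\}$ and all $v\in V(G)$ with $d_G(v)\le Dk$.
\end{Corollary}

If $G$ has maximum degree $\Delta$, then the choice $D=\Delta/k$ covers all vertices. Hence Conjecture \ref{conj} holds for graphs with $\Delta=O(k)$, and the bound is $o(\log k)$ whenever $\Delta\le k^{1+o(1)}$. Every $k$-multiple tree has average degree less than $2k$. So in an arbitrary $k$-multiple tree, the choice $D=2/\varepsilon$ covers all but an $\varepsilon$-fraction of the vertices.

We record two further consequences. The first extends Kriesell's result on leaves to all $k$, with the optimal order of magnitude. The second concerns decompositions into the minimum number of forests. A construction of Wdowinski \cite{w} shows that some additive term is needed there.

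\begin{Corollary}\label{further}
\begin{enumerate}[(a)]
\item Every $k$-multiple tree $G$ has a spanning tree factorization in which every leaf $v$ of every tree satisfies $d_G(v)\le 390k$.
\item If a graph of maximum degree $\Delta$ is the union of $k$ forests, then it is the union of $k$ forests of maximum degree at most $\frac{\Delta}{k}+4\log(\frac{\Delta}{k}+2)+197$.
\end{enumerate}
\end{Corollary}

Our second theorem strengthens Theorem \ref{hoersch} in another direction. It has no exceptional vertices, but it allows a few exceptional trees at each vertex.

\begin{Theorem}\label{average}
There is an absolute constant $c$ such that every $k$-multiple tree $G$ has a spanning tree factorization $(T_1,\ldots,T_k)$ with
\[
\frac{1}{|I|}\sum_{i\in I}\Big|d_{T_i}(v)-\frac{d_G(v)}{k}\Big|\le c\log\frac{2k}{|I|}
\]
for all $v\in V(G)$ and all nonempty $I\subseteq\{1,\ldots,k\}$.
\end{Theorem}

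The case $|I|=1$ is the logarithmic bound, and the case $|I|=k$ says that Conjecture \ref{conj} holds on average at every vertex. More precisely, at every vertex fewer than $\varepsilon k$ trees deviate from $d_G(v)/k$ by more than $c\log(2/\varepsilon)$. We do not prove Conjecture \ref{conj} itself. When $\Delta/k$ is at least a fixed power of $k$, our bound on the largest difference is still logarithmic, namely $4\log k+140$ (see Lemma \ref{base}).
\medskip

To prove Theorem \ref{main}, we repeatedly split a multiple tree into two multiple trees of half the size. A split based on Theorem \ref{four} costs a constant per tree, which explains the logarithm in Theorem \ref{hoersch}. We find splits whose cost tends to zero quickly as $k$ grows. For this, we put aside a reserve of $O(\sqrt k)$ trees, normalize the incidence vectors of the remaining edges, and divide these edges by a form of the Kadison--Singer theorem of Marcus, Spielman and Srivastava \cite{mss}. The normalization is due to Barthe \cite{b} and Forster \cite{f}. The same two tools were combined in OpenAI's proof of the strong thin tree conjecture \cite{oai}, in order to discard half of the edges of a graph while keeping almost half of a tree packing. Proposition \ref{isotropic} and the method of counting edges by traces in Claim \ref{count} appear in essence in \cite[Section 5]{oai}. That argument loses some trees, whereas a factorization has no edge to spare. The new step is to show that the reserve can always be distributed so that both halves become exact multiple trees.

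The proof of Theorem \ref{average} is independent of this. It applies Theorem \ref{four} along the edges of an expander, and follows the usual analysis of rounding errors in load balancing, as in Rabani, Sinclair and Wanka \cite{rsw}.
\medskip

Section \ref{prel} contains our notation and the tools we rely on. The splits are constructed in Section \ref{bis} and iterated in Section \ref{iter}, where Theorem \ref{main} and its corollaries are proved. Section \ref{avg} contains the proof of Theorem \ref{average}, and Section \ref{conc} describes what remains open.

\section{Preliminaries}\label{prel}

All graphs are finite and have at least two vertices. Parallel edges are allowed and loops are not. We write $\log$ for the binary logarithm and $\ln$ for the natural one. For a graph $G$ and $X\subseteq E(G)$, the number of edges of $X$ incident to $v$ is denoted by $d_X(v)$, and $r(X)$ is the largest size of a forest contained in $X$.

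For a $k$-multiple tree $G$ and $v\in V(G)$, we put $\mu_G(v)=d_G(v)/k$. Note that $k$ is determined by $G$, because $|E(G)|=k(|V(G)|-1)$, and that $d_G(v)\ge k$. If $k\ge2$, then a {\it bisection} of $G$ is a pair $(G_1,G_2)$ of spanning subgraphs whose edge sets partition $E(G)$ such that $G_1$ is a $\lceil k/2\rceil$-multiple tree and $G_2$ is a $\lfloor k/2\rfloor$-multiple tree.

We write $\|\cdot\|$ for the Euclidean norm of a vector and for the operator norm of a matrix, and $\mathrm{Id}$ for the identity matrix. Given a graph $G$ on $n$ vertices, we orient its edges arbitrarily and delete one row from the signed incidence matrix. The column belonging to an edge $e$ is denoted by $b_e\in\R^{n-1}$. For every $X\subseteq E(G)$, the span of $\{b_e:e\in X\}$ has dimension $r(X)$.

Besides Theorems \ref{hoersch} and \ref{four}, the proof of Theorem \ref{main} uses two known results. The first is the matroid partition theorem of Edmonds and Fulkerson.

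\begin{Proposition}[\cite{ef}]\label{partition}
Let $N_1,\ldots,N_k$ be matroids on a finite set $E$ with rank functions $\rho_1,\ldots,\rho_k$. Then $E$ can be partitioned into sets $F_1,\ldots,F_k$ with $F_i$ independent in $N_i$ if and only if $|X|\le\sum_{i=1}^k\rho_i(X)$ for all $X\subseteq E$.
\end{Proposition}

The second is the version of the Kadison--Singer theorem proved by Kyng, Luh and Song.

\begin{Proposition}[\cite{kls}]\label{signs}
For any vectors $u_1,\ldots,u_m\in\R^d$, there are signs $s_1,\ldots,s_m\in\{-1,1\}$ such that
\[
\Big\|\sum_{i=1}^m s_iu_iu_i\T\Big\|\le 4\,\Big\|\sum_{i=1}^m\|u_i\|^2u_iu_i\T\Big\|^{1/2}.
\]
\end{Proposition}

The next statement is the normalization mentioned in the introduction. We need a bound on the norms from both sides, so we include the short proof.

\begin{Proposition}\label{isotropic}
Let $H$ be a $q$-multiple tree and let $\eta>0$. Then there are an invertible matrix $L$ and positive multiples $x_e$ of $Lb_e$ for $e\in E(H)$ such that
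\[
\sum_{e\in E(H)}x_ex_e\T=\mathrm{Id}\qquad\text{and}\qquad \frac{1-\eta}{q}\le\|x_e\|^2\le\frac{1+\eta}{q}\quad\text{for all }e\in E(H).
\]
\end{Proposition}
\begin{proof}
For $a\in\R^{E(H)}$, let
\[
N(a)=\sum_{e\in E(H)}\exp(a_e)b_eb_e\T\qquad\text{and}\qquad \varphi(a)=\ln\det N(a)-\frac1q\sum_{e\in E(H)}a_e.
\]
The matrix $N(a)$ is positive definite because $H$ is connected. By the matrix-tree theorem, $\det N(a)$ is the sum of $\exp(\sum_{e\in E(T)}a_e)$ over all spanning trees $T$ of $H$. In a spanning tree factorization of $H$, some tree $T$ satisfies $\sum_{e\in E(T)}a_e\ge\frac1q\sum_{e\in E(H)}a_e$. Hence $\varphi\ge0$.

It follows that for $\gamma>0$, the function $\varphi(a)+\gamma\|a\|^2$ attains its minimum. A minimizer $a$ satisfies $\gamma\|a\|^2\le\varphi(0)$, and therefore $\|\nabla\varphi(a)\|=2\gamma\|a\|\le2\sqrt{\gamma\varphi(0)}$. We choose $\gamma$ so small that this is at most $\eta/q$, and we put $L=N(a)^{-1/2}$ and $x_e=\exp(a_e/2)Lb_e$. Then $\sum_e x_ex_e\T=\mathrm{Id}$, and
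\[
\frac{\partial\varphi}{\partial a_e}(a)=\exp(a_e)b_e\T N(a)^{-1}b_e-\frac1q=\|x_e\|^2-\frac1q.\qedhere
\]
\end{proof}

The sizes that occur in repeated bisections are controlled by the following observation.

\begin{Proposition}\label{sizes}
Let $K,h,n_0,\ldots,n_h$ be positive integers such that $n_{j+1}\le\lceil n_j/2\rceil$ for all $j<h$ and $n_{h-1}>K$. Then $n_{h-1-s}\ge2^sK+1$ for all $s\in\{0,\ldots,h-1\}$.
\end{Proposition}
\begin{proof}
We have $n_{h-1}-1\ge K$ and $n_j-1\ge2(n_{j+1}-1)$ for all $j<h$.
\end{proof}

The last result of this section is a standard fact which is needed only for Theorem \ref{average}. For a matching $M$ on $\{1,\ldots,k\}$, let $Q_M$ be the linear map on $\R^k$ that replaces $x_a$ and $x_b$ by their mean for every $ab\in M$ and fixes the other coordinates. It is an orthogonal projection, it preserves the sum of the coordinates, and it does not increase $\|\cdot\|_\infty$.

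\begin{Proposition}\label{expander}
There is a constant $0<\lambda<1$ such that for every $k$, there are matchings $M_1,\ldots,M_7$ on $\{1,\ldots,k\}$ for which $Q=Q_{M_7}\cdots Q_{M_1}$ satisfies $\|Qx\|\le\lambda\|x\|$ for all $x\in\R^k$ with $\sum_ix_i=0$.
\end{Proposition}
\begin{proof}
The case $k=1$ is trivial. For all large $k$, there is a $4$-regular graph on $k$ vertices whose second largest adjacency eigenvalue is at most $3.5$, see \cite{a}. For the finitely many other values of $k$, we take a path. Thus there is an absolute constant $0<\gamma<1$ and, for every $k\ge2$, a graph $F$ on $\{1,\ldots,k\}$ of maximum degree at most $4$ such that $\sum_{ab\in E(F)}(x_a-x_b)^2\ge\gamma\|x\|^2$ whenever $\sum_ix_i=0$. We partition $E(F)$ greedily into seven matchings $M_1,\ldots,M_7$.

Let $x^0=x$ and $x^j=Q_{M_j}x^{j-1}$. By orthogonality, $\theta=\|x\|^2-\|Qx\|^2$ equals $\sum_{j=1}^7\|x^j-x^{j-1}\|^2$, so $\|x-x^j\|^2\le7\theta$ for all $j$. As $x^j$ lies in the image of $Q_{M_j}$, we get
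\[
\sum_{ab\in M_j}(x_a-x_b)^2=2\|x-Q_{M_j}x\|^2\le2\|x-x^j\|^2\le14\theta.
\]
Summing over $j$ gives $\gamma\|x\|^2\le98\theta$, so we can take $\lambda=\sqrt{1-\gamma/98}$.
\end{proof}

\section{Bisecting a multiple tree}\label{bis}

In this section, we construct two kinds of bisections. The one in Section \ref{abs} changes $\mu_G(v)$ by roughly $2$, whatever the degree of $v$ is. The one in Section \ref{rel} changes it by an amount that is small when $k$ is large compared with $\mu_G(v)^2$.

\subsection{A bisection with bounded error}\label{abs}

The following lemma is a variant of the doubling step in \cite{h} that also covers odd $k$.

\begin{Lemma}\label{pairs}
Every $k$-multiple tree $G$ with $k\ge2$ has a bisection $(G_1,G_2)$ such that $|\mu_{G_i}(v)-\mu_G(v)|\le2+\frac{17\log k}{k}$ for all $v\in V(G)$ and $i\in\{1,2\}$.
\end{Lemma}
\begin{proof}
Let $k_1=\lceil k/2\rceil$ and $k_2=\lfloor k/2\rfloor$, and take a factorization as in Theorem \ref{hoersch}. We group $2k_2$ of its trees into $k_2$ double trees and apply Theorem \ref{four} to each of them. One of the two resulting trees goes to $G_1$ and the other to $G_2$. If $k$ is odd, the remaining tree $T$ goes to $G_1$.

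Fix $v\in V(G)$. The degree of $v$ in each new tree differs by at most $2$ from half of its degree in the corresponding double tree. These halves add up to $k_2\mu_G(v)$ if $k$ is even, and to $k_2\mu_G(v)-\frac12(d_T(v)-\mu_G(v))$ if $k$ is odd. Hence
\[
|d_{G_1}(v)-k_1\mu_G(v)|=|d_{G_2}(v)-k_2\mu_G(v)|\le2k_2+\tfrac{11}{2}\log k.
\]
The statement follows on dividing by $k_i$, since $k_i\ge k_2\ge k/3$.
\end{proof}

\subsection{A bisection with vanishing error}\label{rel}

We come to the central lemma of this article. The edge set $R$ in its statement is the reserve.

\begin{Lemma}\label{reserve}
Let $\ell,m_1,m_2$ be positive integers with $m_1,m_2\ge9\sqrt\ell$. Let $G$ be a graph whose edge set is partitioned into the edge set of a spanning $2\ell$-multiple tree $H$ and the edge set $R$ of a spanning $(m_1+m_2)$-multiple tree. Then $E(G)$ can be partitioned into the edge sets of a spanning $(\ell+m_1)$-multiple tree $G_1$ and a spanning $(\ell+m_2)$-multiple tree $G_2$ such that
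\[
|d_{G_1}(v)-d_{G_2}(v)|\le\frac{9}{\sqrt\ell}\,d_H(v)+d_R(v)\qquad\text{for all }v\in V(G).
\]
\end{Lemma}
\begin{proof}
Let $V=V(G)$ and $\eta=\frac{1}{3|E(G)|}$. Let $L$ and $(x_e)_{e\in E(H)}$ be given by Proposition \ref{isotropic} for $H$, with $q=2\ell$. We first divide the edges of $H$.

\begin{Claim}\label{split}
There is a partition $(Z_1,Z_2)$ of $E(H)$ such that
\begin{enumerate}[(i)]
\item $|d_{Z_1}(v)-d_{Z_2}(v)|\le\frac{9}{\sqrt\ell}d_H(v)$ for all $v\in V$, and
\item the matrix $S=\sum_{e\in Z_1}x_ex_e\T-\sum_{e\in Z_2}x_ex_e\T$ satisfies $\|S\|\le\frac{9}{\sqrt\ell}$.
\end{enumerate}
\end{Claim}
\begin{proof}[Proof of Claim]
For $e\in E(H)$, let $y_e\in\R^V$ have the entry $d_H(v)^{-1/2}$ at each of the two ends $v$ of $e$ and the entry $0$ elsewhere. Let $u_e=(x_e,y_e)$ be the concatenation of $x_e$ and $y_e$. As $d_H(v)\ge2\ell$ for all $v$, we have
\[
\|u_e\|^2\le\frac{1+\eta}{2\ell}+\frac{2}{2\ell}\le\frac{5}{3\ell}.
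\]
For $p\in\R^{|V|-1}$ and $w\in\R^V$, we have $\sum_e\langle x_e,p\rangle^2=\|p\|^2$ and
\[
\sum_{e\in E(H)}\langle y_e,w\rangle^2\le\sum_{ab\in E(H)}\Big(\frac{2w_a^2}{d_H(a)}+\frac{2w_b^2}{d_H(b)}\Big)=2\|w\|^2.
\]
By the triangle inequality and the Cauchy--Schwarz inequality,
\[
\sum_{e\in E(H)}\langle u_e,(p,w)\rangle^2\le\big(\|p\|+\sqrt2\,\|w\|\big)^2\le3\big(\|p\|^2+\|w\|^2\big).
\]
Therefore $\big\|\sum_e\|u_e\|^2u_eu_e\T\big\|\le5/\ell$. Proposition \ref{signs} yields signs $s_e$ such that $W=\sum_es_eu_eu_e\T$ has norm at most $4\sqrt{5/\ell}\le9/\sqrt\ell$. Let $Z_1$ consist of the edges with $s_e=1$, and let $Z_2$ consist of the others. The diagonal entry of $W$ at $v\in V$ is $(d_{Z_1}(v)-d_{Z_2}(v))/d_H(v)$, which gives (i). As $S$ is a principal submatrix of $W$, we also get (ii).
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

The sets $Z_1$ and $Z_2$ need not be edge sets of multiple trees. The next claim shows that $R$ makes up for this. Put $k_i=\ell+m_i$ for $i\in\{1,2\}$.

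\begin{Claim}\label{count}
Every $X\subseteq E(G)$ satisfies
\[
|X|\le k_1\,r\big(X\cap(Z_1\cup R)\big)+k_2\,r\big(X\cap(Z_2\cup R)\big).
\]
\end{Claim}
\begin{proof}[Proof of Claim]
Let $X_0=X\cap R$, and let $X_i=X\cap(Z_i\cup R)$ for $i\in\{1,2\}$. For $j\in\{0,1,2\}$, let $r_j=r(X_j)$, and let $P_j$ be the orthogonal projection onto the span of $\{Lb_e:e\in X_j\}$. As $L$ is invertible, $P_j$ has rank $r_j$. Since $R$ is the union of $m_1+m_2$ forests, we have
\begin{equation}\label{inreserve}
|X_0|\le(m_1+m_2)r_0.
\end{equation}

Let $i\in\{1,2\}$ and $A_i=\sum_{e\in Z_i}x_ex_e\T$. Every $e\in X\cap Z_i$ satisfies $P_ix_e=x_e$ and $2\ell\|x_e\|^2\ge1-\eta$. Hence
\[
(1-\eta)|X\cap Z_i|\le2\ell\sum_{e\in Z_i}\|P_ix_e\|^2=2\ell\tr(P_iA_i).
\]
We have $A_1+A_2=\mathrm{Id}$ and $A_1-A_2=S$, so $2A_1=\mathrm{Id}+S$ and $2A_2=\mathrm{Id}-S$. Adding the inequalities for $i=1$ and $i=2$ gives
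\begin{align*}
(1-\eta)|X\setminus R|&\le\ell(r_1+r_2)+\ell\tr(P_1S)-\ell\tr(P_2S)\\
&=\ell(r_1+r_2)+\ell\tr\big((P_1-P_0)S\big)-\ell\tr\big((P_2-P_0)S\big).
\end{align*}
As $X_0\subseteq X_i$, the matrix $P_i-P_0$ is an orthogonal projection of rank $r_i-r_0$. By Claim \ref{split}(ii), this implies
\[
\ell\,\big|\tr\big((P_i-P_0)S\big)\big|\le\ell\|S\|(r_i-r_0)\le9\sqrt\ell\,(r_i-r_0)\le m_i(r_i-r_0).
\]
Together with \eqref{inreserve}, we obtain
\begin{align*}
|X|-\eta|X\setminus R|&\le\ell(r_1+r_2)+m_1(r_1-r_0)+m_2(r_2-r_0)+(m_1+m_2)r_0\\
&=k_1r_1+k_2r_2.
\end{align*}
The claim follows, because $\eta|X\setminus R|<1$ and both $|X|$ and $k_1r_1+k_2r_2$ are integers.
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

For $i\in\{1,2\}$, let $N_i$ be the matroid on $E(G)$ whose independent sets are the forests contained in $Z_i\cup R$. Its rank function is $X\mapsto r(X\cap(Z_i\cup R))$. By Claim \ref{count}, Proposition \ref{partition} applies to $k_1$ copies of $N_1$ and $k_2$ copies of $N_2$. So $E(G)$ can be partitioned into $k_1$ forests contained in $Z_1\cup R$ and $k_2$ forests contained in $Z_2\cup R$. Since $|E(G)|=(k_1+k_2)(|V|-1)$, all these forests are spanning trees.

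Let $G_1$ be the union of the first $k_1$ trees and let $G_2$ be the union of the others. Then $Z_i\subseteq E(G_i)\subseteq Z_i\cup R$ for $i\in\{1,2\}$. Thus $|d_{G_1}(v)-d_{G_2}(v)|\le|d_{Z_1}(v)-d_{Z_2}(v)|+d_R(v)$ for all $v\in V$, and Claim \ref{split}(i) completes the proof.
\end{proof}

It remains to choose a reserve that has small degree at every vertex. Theorem \ref{hoersch} is sufficient for this.

\begin{Lemma}\label{vanishing}
Every $k$-multiple tree $G$ with $k\ge2^{16}$ has a bisection $(G_1,G_2)$ such that
\[
|\mu_{G_i}(v)-\mu_G(v)|\le\frac{35\mu_G(v)+170\log k}{\sqrt k}
\]
for all $v\in V(G)$ and $i\in\{1,2\}$.
\end{Lemma}
\begin{proof}
Let $k_1=\lceil k/2\rceil$, $k_2=\lfloor k/2\rfloor$, $\ell=k_2-\lceil7\sqrt k\rceil$ and $m_i=k_i-\ell$. Then $m_1+m_2\le14\sqrt k+3\le15\sqrt k$. As $2\ell=k-m_1-m_2$, we get $k/4\le\ell\le k/2$. In particular, $m_i\ge7\sqrt k\ge9\sqrt\ell$.

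Take a factorization of $G$ as in Theorem \ref{hoersch}. Let $R$ be the edge set of $m_1+m_2$ of its trees, and let $H$ be the union of the other $2\ell$ trees. Lemma \ref{reserve} gives a bisection $(G_1,G_2)$ of $G$. Fix $v\in V(G)$ and write $\mu=\mu_G(v)$. We have $d_H(v)\le k\mu$ and $d_R(v)\le15\sqrt k(\mu+11\log k)$, so
\[
|d_{G_1}(v)-d_{G_2}(v)|\le18\sqrt k\,\mu+15\sqrt k(\mu+11\log k)=\sqrt k\,(33\mu+165\log k).
\]
Since $d_{G_1}(v)+d_{G_2}(v)=k\mu$ and $|k_i-k/2|\le1/2$, it follows that
\[
|d_{G_i}(v)-k_i\mu|\le\tfrac12|d_{G_1}(v)-d_{G_2}(v)|+\tfrac12\mu\le\sqrt k\,(17\mu+83\log k).
\]
Dividing by $k_i\ge0.49k$ gives the statement.
\end{proof}

\section{Balancing all spanning trees}\label{iter}

We now prove Theorem \ref{main}. Lemma \ref{vanishing} is used as long as the number of trees exceeds a threshold depending only on $t$, and Lemma \ref{pairs} is used afterwards. We deal with the second phase first. It also gives the bound $4\log k+140$ on the degree differences that was stated in the introduction.

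\begin{Lemma}\label{base}
Every $k$-multiple tree $G$ has a spanning tree factorization $(T_1,\ldots,T_k)$ with $|d_{T_i}(v)-\mu_G(v)|\le2\log k+70$ for all $v\in V(G)$ and $i\in\{1,\ldots,k\}$.
\end{Lemma}
\begin{proof}
We may assume that $k\ge2$. We bisect $G$ by Lemma \ref{pairs} and continue in the same way with both parts, until all parts are trees. Let $T$ be one of these trees. It is the last member of a sequence $G=G^0,G^1,\ldots,G^h=T$ in which $G^j$ is an $n_j$-multiple tree and $G^{j+1}$ is a part of the bisection of $G^j$.

Proposition \ref{sizes} with $K=1$ gives $n_{h-1-s}\ge2^s+1$ for $0\le s<h$, and in particular $h\le\log k+1$. The function $\frac{\log x}{x}$ is at most $1$, and it is decreasing for $x\ge3$. Hence $\frac{\log n}{n}\le\frac{s+1}{2^s}$ whenever $n\ge2^s+1$. For every $v\in V(G)$, we obtain
\[
|d_T(v)-\mu_G(v)|\le\sum_{j=0}^{h-1}\Big(2+\frac{17\log n_j}{n_j}\Big)\le2h+17\sum_{s\ge0}\frac{s+1}{2^s}\le2\log k+70.\qedhere
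\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=2^{16}t^2$. Starting from $G$, we apply Lemma \ref{vanishing} to every part that consists of more than $K$ trees, until no such part is left. Then we factorize each part by Lemma \ref{base}. This yields a spanning tree factorization of $G$.

Let $T$ be one of its trees and let $v\in V(G)$. There is a sequence $G=G^0,G^1,\ldots,G^h$ in which $G^j$ is an $n_j$-multiple tree, $G^{j+1}$ is a part of the bisection of $G^j$, and $T$ belongs to the factorization of $G^h$. We have $n_j>K$ for $j<h$ and $n_h\le K$. Put $\mu_j=\mu_{G^j}(v)$. Lemma \ref{base} gives
\begin{equation}\label{last}
|d_T(v)-\mu_h|\le2\log K+70=4\log t+102.
\end{equation}
If $h=0$, we are done, so let $h\ge1$.

By Proposition \ref{sizes}, we have $n_{h-1-s}\ge2^sK$ for $0\le s<h$. We use that $\sum_{s\ge0}2^{-s/2}\le3.5$, that $\sum_{s\ge0}s2^{-s/2}\le8.5$, and that $\frac{\log x}{\sqrt x}$ is decreasing for $x\ge8$. This yields
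\[
\alpha:=\sum_{j=0}^{h-1}\frac{35}{\sqrt{n_j}}\le\frac{35\cdot3.5}{256\,t}\le\frac1{2t}
\]
and
\[
\beta:=\sum_{j=0}^{h-1}\frac{170\log n_j}{\sqrt{n_j}}\le\frac{170(3.5\log K+8.5)}{\sqrt K}\le\frac{170\cdot64.5}{256}\le43.
\]
Let $\delta=\max_{0\le j\le h}|\mu_j-\mu_0|$. Then $\mu_j\le\mu_0+\delta$ for all $j$, so Lemma \ref{vanishing} gives
\[
\delta\le\sum_{j=0}^{h-1}|\mu_{j+1}-\mu_j|\le\alpha(\mu_0+\delta)+\beta.
\]
As $\alpha\le\frac12$, we get $\delta\le2\alpha\mu_0+2\beta\le\frac{\mu_0}{t}+86$. Together with \eqref{last}, this shows that $|d_T(v)-\mu_0|\le\frac{\mu_0}{t}+4\log t+188$.
\end{proof}

The two corollaries follow by choosing $t$ suitably.

\begin{proof}[Proof of Corollary \ref{degree}]
We apply Theorem \ref{main} with $t=\lceil D\rceil\le2D$. If $d_G(v)\le Dk$, then every tree $T_i$ satisfies
\[
|d_{T_i}(v)-\mu_G(v)|\le1+4\log(2D)+190=4\log D+195.
\]
The triangle inequality gives the statement.
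\end{proof}

\begin{proof}[Proof of Corollary \ref{further}]
For (a), we apply Theorem \ref{main} with $t=2$. If $d_{T_i}(v)=1$, then $1\ge\frac12\mu_G(v)-194$, so $\mu_G(v)\le390$.

For (b), we may assume that the $k$ forests are spanning and edge-disjoint. In each forest, we choose one vertex from every component and join the chosen vertices by a path of new edges. The result is a $k$-multiple tree of maximum degree at most $Dk$, where $D=\frac\Delta k+2$. By Theorem \ref{main} with $t=\lceil D\rceil$, it has a factorization into trees of maximum degree at most $D+4\log D+195$. We then delete the new edges.
\end{proof}

\section{Balancing on average}\label{avg}

In this section, we prove Theorem \ref{average}. Let $\lambda$, $M_1,\ldots,M_7$ and $Q$ be as in Proposition \ref{expander}, and start with an arbitrary spanning tree factorization $(T_1,\ldots,T_k)$ of $G$. A {\it round} consists of seven steps. In step $j$, for every $ab\in M_j$, we replace $(T_a,T_b)$ by a factorization of the double tree $T_a\cup T_b$ as in Theorem \ref{four}.

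For $v\in V(G)$, consider the vector $x=(d_{T_i}(v)-\mu_G(v))_{i=1}^k$, whose coordinates sum to zero. Step $j$ replaces $x$ by $Q_{M_j}x$ plus a vector with coordinate sum zero and entries in $[-2,2]$. So a round replaces $x$ by $Qx+\xi$, where $\xi$ has coordinate sum zero and $\|\xi\|_\infty\le14$. If $x^0$ is the initial vector, then after $N$ rounds we have
\[
x=Q^Nx^0+\sum_{s=0}^{N-1}Q^s\xi^s
\]
for vectors $\xi^0,\ldots,\xi^{N-1}$ of this kind. By Proposition \ref{expander}, we can choose $N$ so large that $\|Q^Nx^0\|\le1$ holds for all vertices $v$. We show that the factorization after $N$ rounds is as required.

Fix $v$ and a nonempty set $I\subseteq\{1,\ldots,k\}$. For every $s$, we have $\|Q^s\xi^s\|_\infty\le14$ and $\|Q^s\xi^s\|\le14\lambda^s\sqrt k$. The second bound and the Cauchy--Schwarz inequality show that the mean of $|(Q^s\xi^s)_i|$ over $i\in I$ is at most $14\lambda^s\sqrt{k/|I|}$. Hence
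\[
\frac1{|I|}\sum_{i\in I}|x_i|\le1+14\sum_{s\ge0}\min\Big\{1,\lambda^s\sqrt{k/|I|}\Big\}.
\]
Let $s_0=\big\lceil\frac{\log(k/|I|)}{2\log(1/\lambda)}\big\rceil$, so that $\lambda^{s_0}\sqrt{k/|I|}\le1$. The last sum is at most $s_0+\frac1{1-\lambda}$. Since $\lambda$ is an absolute constant, the right-hand side is at most $c\log(2k/|I|)$ for an absolute constant $c$. This proves Theorem \ref{average}.\qed

\section{Conclusion}\label{conc}

We have proved Conjecture \ref{conj} for graphs of maximum degree $O(k)$. For arbitrary $k$-multiple trees, we have proved it for all but a small fraction of the vertices and, with a different factorization, for all but a small fraction of the trees at every vertex. We have made no attempt to optimize the additive constants.

What is missing for the full conjecture is a better treatment of vertices whose degree is much larger than $k$. In Lemma \ref{reserve}, we do not control how the reserve is distributed. The reserve has about $14\sqrt k\,\mu_G(v)$ edges at a vertex $v$ of large degree, so Lemma \ref{vanishing} improves on Lemma \ref{pairs} only when $\mu_G(v)=O(\sqrt k)$. By the summation in Section \ref{iter}, a positive answer to the following question would imply Conjecture \ref{conj}.

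\begin{Problem}
For all sufficiently large $k$, does every $k$-multiple tree $G$ have a bisection $(G_1,G_2)$ with $|\mu_{G_i}(v)-\mu_G(v)|\le1/\log^2k$ for all $v\in V(G)$ and $i\in\{1,2\}$?
\end{Problem}

The factorization in Corollary \ref{degree} depends on $D$. As an intermediate step, one could try to treat all degrees with a single factorization.

\begin{Problem}
Is there a constant $c$ such that every $k$-multiple tree $G$ has a spanning tree factorization $(T_1,\ldots,T_k)$ with $|d_{T_i}(v)-d_{T_j}(v)|\le c\log(2d_G(v)/k)$ for all $v\in V(G)$ and $i,j\in\{1,\ldots,k\}$?
\end{Problem}

Finally, our method gives nothing new for double trees, where the optimal constant lies between $2$ and $4$ by \cite{k} and \cite{ipst}.

\end{document}
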